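# Exactly 2r − 3 invariants classify the rank r additive subgroups of a field up to dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell, Chuai, Shank and Wehlau gave explicit rational functions that distinguish the finite additive subgroups of a field up to dilation, when the rank $r$ is prime or less than twelve. In prime rank they use $\binom r2$ functions. We give $2r-3$ explicit functions that work in every rank $r\ge2$, and prove that over an algebraically closed field no smaller set works. The method also lowers the general bound $2n+1$ for separating invariants to the sharp bound $2n-1$ for every $n$-dimensional triangularisable representation of a finite group. Finally, we prove the three rank five conjectures of the same authors.

## 1. Introduction

Let $q$ be a power of a prime $p$, let $\mathbb F\supseteq\mathbb F_q$ be a field with algebraic closure $K$, and let $r\ge 2$. Two $r$-dimensional $\mathbb F_q$-subspaces $E,E'\subseteq\mathbb F$ are *equivalent* if $E'=\alpha E$ for some $\alpha\in\mathbb F^\times$. For $q=p$ these subspaces are the additive subgroups of rank $r$. Their equivalence classes describe the faithful two-dimensional representations of $(\mathbb Z/p)^r$ over $\mathbb F$, up to isomorphism and group automorphism [CCSW].

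The Dickson invariants $d_i(E)$ are defined by
$$N_E(t)=\prod_{c\in E}(t-c)=t^{q^r}+\sum_{i=1}^r d_i(E)\,t^{q^{r-i}}.$$
They satisfy $d_r(E)\ne0$ and
$$d_i(\alpha E)=\alpha^{w_i}d_i(E),\qquad w_i=q^r-q^{r-i}.$$
An *invariant* is an element of $K[d_1,\dots,d_r,d_r^{-1}]^{K^\times}$. A set of invariants is *separating* if any two subspaces on which all its members agree are equivalent.

### Previous results

The main result of [CCSW, §4] gives explicit separating sets of monomials when $q=p$ and $r$ is prime or less than twelve. In prime rank, and in ranks $4$ and $6$, these sets have $\binom r2$ elements.

As recalled in Section 3, the problem is equivalent to separating the orbits of a cyclic group acting diagonally on $K^n$, where $n=r-1$. The following results therefore also bear on it.

* Potemine's basic $J$-invariants of Drinfeld modules [P] give a finite generating set in every rank. For $r\ge3$ its size grows with $q$.
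* Domokos' criterion [Do, Theorem 2.1] shows that, for a cyclic group, monomials in at most two variables suffice. This leads to $\binom r2$ monomials in every rank; compare [SZZ, §3].
* A generic projection gives a non-explicit separating set of size $2n+1=2r-1$ [Du, Proposition 5.1.1]. This drops to $2n$ if there is a graded separating set [G, §2].
* Dufresne's "triangle trick" gives $2n-1$ explicit invariants for a cyclic group of order $m$ acting with weights $1=b_1\mid b_2\mid\dots\mid b_n\mid m$ ([Du, Proposition 5.2.2], [DJ, §5]). There the kernels of the characters form a chain. In our problem this happens only when $r$ is a prime power, and in that case the trick adapts directly.
* Dufresne and Jeffries [DJ] proved general lower bounds, one of which we use.

### New results

Write $[n]=\{1,\dots,n\}$. For a nonempty set $I=\{i_1<\dots<i_\ell\}\subseteq[r-1]$, put
$$s_0=r,\qquad s_t=\gcd(s_{t-1},i_t),\qquad e_t=\frac{q^{s_{t-1}}-1}{q^{s_t}-1}\qquad(1\le t\le \ell).$$
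We shall see that there is exactly one invariant monomial
$$M_I=d_{i_1}^{a_1}\cdots d_{i_\ell}^{a_\ell}\,d_r^{-b}\qquad\text{with } 1\le a_t\le e_t\text{ for all }t. \tag{1}$$
Its exponents are found by back-substitution. For $t=\ell,\ell-1,\dots,1$, the number $a_t$ is the unique solution in $[e_t]$ of
$$a_tw_{i_t}\equiv-\sum_{u>t}a_uw_{i_u}\pmod{q^{s_{t-1}}-1}, \tag{2}$$
and $b=\sum_t a_tw_{i_t}/(q^r-1)$.

**Theorem A.** *Let $r\ge2$ and $q$ be arbitrary.*

1. *Over every field $\mathbb F\supseteq \mathbb F_q$, the $2r-3$ invariants*
$$S_k=\sum_{\substack{\emptyset\ne I\subseteq[r-1]\\ 2\max I-|I|=k}}M_I\qquad(1\le k\le 2r-3)$$
*form a separating set.*
2. *If $\mathbb F$ is algebraically closed, every separating set has at least $2r-3$ elements.*
3. *If $\mathbb F$ is algebraically closed, every separating set of monomials has at least $\binom r2$ elements.*

This removes the restriction on the rank in [CCSW] and determines the least possible number of invariants. In ranks $4,5,6,7,11$, for example, the sizes $6,10,15,21,55$ become $5,7,9,11,19$. Part (3) shows that the improvement cannot be obtained with monomials.

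The new idea is to group monomials according to $2\max I-|I|$. This extends the triangle trick and needs no hypothesis on the kernels. A geometric version of the argument gives a general theorem.

**Theorem B.** *Let a finite group $G$ act linearly on a vector space $V$ of dimension $n\ge1$ over an algebraically closed field of any characteristic. Suppose that $G$ stabilises a complete flag. Then the orbits are separated by $2n-1$ polynomial invariants.*

The hypothesis holds for all representations of finite abelian groups, and for all representations of finite $p$-groups in characteristic $p$. By Theorem A, the bound is sharp for every $n$. To my knowledge, the best previous bound for either class was $2n+1$.

Section 5 gives applications to Drinfeld modules and weighted projective spaces. Section 6 is independent of the rest and proves Conjectures 8.2, 8.3 and 8.5 of [CCSW].

## 2. Diagonal actions

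In this section $K$ is any algebraically closed field. A finite group $G$ acts on $K^n$ by
$$g\cdot x=(\chi_1(g)x_1,\dots,\chi_n(g)x_n)$$
for characters $\chi_i:G\to K^\times$. For $J\subseteq[n]$ put $G_J=\bigcap_{i\in J}\ker\chi_i$, with $G_\emptyset=G$. For a nonempty set $I$ with largest element $j$, put
$$e(I)=|\chi_j(G_{I\setminus\{j\}})|=[G_{I\setminus\{j\}}:G_I].$$

Call a monomial *adapted to $I$* if it is $G$-invariant, it involves exactly the variables $x_i$ with $i\in I$, and the exponent of $x_{\max I}$ in it is $e(I)$.

**Lemma 2.1.** *Let $I=\{i_1<\dots<i_\ell\}$ and $e_t=e(\{i_1,\dots,i_t\})$. There is a unique invariant monomial $\prod_t x_{i_t}^{a_t}$ with $1\le a_t\le e_t$ for all $t$. It is adapted to $I$.*

*Proof.* Let $A_t$ be the group generated by $\chi_{i_1},\dots,\chi_{i_t}$, with $A_0=1$. These characters embed $G/G_{\{i_1,\dots,i_t\}}$ in $(K^\times)^t$. So this quotient is abelian, its order is invertible in $K$, and $A_t$ is its full character group. Hence $|A_t|=[G:G_{\{i_1,\dots,i_t\}}]$.

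It follows that $A_t/A_{t-1}$ is cyclic of order $e_t$, generated by $\chi_{i_t}$. By induction on $\ell$, every element of $A_\ell$ is uniquely of the form $\prod_t\chi_{i_t}^{a_t}$ with $1\le a_t\le e_t$. Apply this to the trivial character. Reducing modulo $A_{\ell-1}$ gives $e_\ell\mid a_\ell$, so $a_\ell=e_\ell=e(I)$. ∎

**Theorem 2.2.** *For each nonempty $I\subseteq[n]$, let $m_I$ be any monomial adapted to $I$. Then the polynomials*
$$f_k=\sum_{2\max I-|I|=k}m_I\qquad(1\le k\le 2n-1)$$
*separate the $G$-orbits in $K^n$.*

*Proof.* Suppose $f_k(x)=f_k(y)$ for all $k$. Let $j\in[n]$, and suppose $x_i=y_i$ for all $i<j$. We find $g\in G$ such that $x$ and $gy$ agree in their first $j$ coordinates. Since the $f_k$ are invariant, the theorem then follows by induction on $j$.

Put
$$U=\{i<j:x_i\ne0\},\qquad I=U\cup\{j\},\qquad k=2j-|I|.$$
Then $1\le k\le 2n-1$. Consider a term $m_{I'}$ of $f_k$, and let $j'=\max I'$.

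If $j'<j$, then $m_{I'}(x)=m_{I'}(y)$.

Suppose instead that $j'\ge j$ and that $m_{I'}$ is nonzero at $x$ or at $y$. Then $I'\subseteq U\cup\{j,j+1,\dots,j'\}$, so
$$k=2j'-|I'|\ \ge\ 2j'-\bigl(|U|+j'-j+1\bigr)=k+(j'-j).$$
Thus $j'=j$ and the inclusion is an equality, so $I'=I$.

Every term of $f_k$ other than $m_I$ therefore takes the same value at $x$ and $y$. Hence $m_I(x)=m_I(y)$. Cancelling the nonzero factors indexed by $U$ gives
$$x_j^{e(I)}=y_j^{e(I)}.$$

The subgroup $\chi_j(G_U)\subseteq K^\times$ has order $e(I)$, so it consists of all $e(I)$-th roots of unity. Hence $x_j=\chi_j(g)y_j$ for some $g\in G_U$. This $g$ fixes the first $j-1$ coordinates of $y$, since each of them is either zero or indexed by $U$. ∎

### A version with fewer terms

The sums above contain $2^n-1$ monomials in total. Many can be discarded, as we now show. This refinement is not needed for Theorem A.

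Write $I_{\le i}=I\cap[i]$ and $I_{<i}=I\cap[i-1]$. Call a nonempty set $I$ *admissible* if $\chi_i$ is nontrivial on $G_{I_{<i}}$ for every $i\in I\setminus\{\max I\}$. Put
$$B(I)=\{i<\max I:\ \chi_i\text{ is nontrivial on }G_{I_{\le i}}\},\qquad \pi(I)=\max I+|B(I)|.$$

**Proposition 2.3.** *The polynomials*
$$f'_k=\sum_{I\text{ admissible},\ \pi(I)=k}m_I\qquad(1\le k\le 2n-1)$$
*also separate the orbits.*

*Proof.* Suppose $f'_k(x)=f'_k(y)$ for all $k$, and take $j$ and $U$ as in the previous proof. Let
$$J=\{i\in U:\chi_i\text{ is nontrivial on }G_{U_{<i}}\}.$$
By induction on $i$ we have $G_{J_{\le i}}=G_{U_{\le i}}$ for all $i$. So $I=J\cup\{j\}$ is admissible and $G_J=G_U$.

Let $I'$ be admissible with $\pi(I')=\pi(I)$ and $\max I'\ge j$, and suppose $m_{I'}$ is nonzero at $x$ or at $y$. Then $I'_{<j}\subseteq U$, so $G_{I'_{\le i}}\supseteq G_{I_{\le i}}$ for $i<j$. Hence $B(I')\supseteq B(I)$. The equality $\pi(I')=\pi(I)$ now forces $\max I'=j$ and $B(I')=B(I)$.

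Suppose $I'\ne I$, and let $i<j$ be the least element of their symmetric difference. Name the two sets $X$ and $Y$ so that $i\in X\setminus Y$. Then $i\notin B(X)$. Since $X$ is admissible, $\chi_i$ is nontrivial on $G_{X_{<i}}=G_{Y_{\le i}}$, so $i\in B(Y)$. This is a contradiction, so $I'=I$.

As before, the equality $f'_{\pi(I)}(x)=f'_{\pi(I)}(y)$ now gives $m_I(x)=m_I(y)$. Some element of $G_J=G_U$ then matches the $j$-th coordinates and preserves the earlier ones. ∎

## 3. Proof of Theorem A

### Reduction to a cyclic group

Suppose $E,E'\subseteq\mathbb F$ and $E'=\alpha E$ with $\alpha\in K^\times$. Then $\alpha$ is a ratio of two nonzero elements of $\mathbb F$, so $\alpha\in\mathbb F^\times$. We may therefore assume $\mathbb F=K$.

A polynomial $t^{q^r}+\sum_i d_it^{q^{r-i}}$ with $d_r\ne0$ is separable and $\mathbb F_q$-linear, so its roots form an $r$-dimensional subspace. Hence $E\mapsto(d_1(E),\dots,d_r(E))$ is a bijection onto $K^{r-1}\times K^\times$.

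Since $w_r=q^r-1$, every equivalence class has a member with $d_r=1$, and this member is unique up to dilation by $G=\mathbb F_{q^r}^\times$. Equivalence classes thus correspond to the orbits of $G$ on $K^n$, where
$$n=r-1,\qquad \chi_i(\alpha)=\alpha^{w_i}.$$
Setting $d_r=1$ turns each invariant into a $G$-invariant polynomial. It also gives a bijection between invariant monomials and $G$-invariant monomials.

Because $w_i=q^{r-i}(q^i-1)$, we have
$$\ker\chi_i=\mathbb F_{q^r}^\times\cap\mathbb F_{q^i}^\times=\mathbb F_{q^{\gcd(r,i)}}^\times. \tag{3}$$

### Proof of part (1)

By (3), $G_{\{i_1,\dots,i_t\}}=\mathbb F_{q^{s_t}}^\times$. So the numbers $e_t$ in the introduction are those of Lemma 2.1. That lemma shows that the monomial $M_I$ in (1) exists, is unique, and becomes a monomial adapted to $I$ when $d_r=1$.

Restricting the identity $\prod_u\chi_{i_u}^{a_u}=1$ to $\mathbb F_{q^{s_{t-1}}}^\times$ gives (2). The character $\chi_{i_t}$ has order $e_t$ on this group, so (2) determines $a_t$.

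Theorem 2.2 now proves part (1), since $2n-1=2r-3$.

### Proof of part (2)

The case $r=2$ is clear, since there is more than one class. For $r\ge3$ we use the following consequence of Grothendieck's connectedness theorem.

> **[DJ, Proposition 3.2].** Let a finite subgroup of $\mathrm{GL}_n(K)$, with $K$ algebraically closed, have a separating set of $n+c-1$ polynomial invariants. Then the group is generated by elements whose fixed spaces have codimension at most $c$.

Let $G_0\subseteq G$ be generated by the elements that fix a nonzero vector of $K^n$. Equivalently, $G_0$ is generated by the subgroups $\ker\chi_i$. In particular it contains the kernel of the action. We claim that
$$G_0\ne G. \tag{4}$$

By (3), each $\ker\chi_i$ has order $q^s-1$ for some proper divisor $s$ of $r$. Let $\Phi_r$ be the $r$-th cyclotomic polynomial. For such $s$, the polynomial $X^s-1$ divides $(X^r-1)/\Phi_r(X)$ in $\mathbb Z[X]$. Since $G$ is cyclic, $|G_0|$ therefore divides $(q^r-1)/\Phi_r(q)$.

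Now $\Phi_r(q)=\prod_\zeta|q-\zeta|$, where $\zeta$ runs over the primitive complex $r$-th roots of unity. Each factor exceeds $q-1\ge1$, so $\Phi_r(q)>1$. This proves (4).

If there were a separating set with at most $2n-2$ elements, the quoted proposition with $c=n-1$ would give $G_0=G$. So at least $2n-1=2r-3$ invariants are needed.

### Proof of part (3)

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $K^n$. A monomial that separates $0$ from $\varepsilon_i$ involves exactly the variable $x_i$.

Let $\gamma$ generate $G$, and let $i<j$. Consider the points
$$\varepsilon_i+\varepsilon_j\qquad\text{and}\qquad\varepsilon_i+\chi_j(\gamma)\varepsilon_j.$$
If $\alpha\in G$ sent the first to the second, then $\alpha\in\ker\chi_i$ and $\alpha^{-1}\gamma\in\ker\chi_j$. This would give $\gamma\in G_0$, contrary to (4). So the two points lie in different orbits.

An invariant monomial in $x_i$ alone, or in $x_j$ alone, takes the same value at both points. A monomial involving any other variable vanishes at both. So a monomial involving exactly $x_i$ and $x_j$ is needed. In total, at least $n+\binom n2=\binom r2$ monomials are needed. ∎

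### Examples

Proposition 2.3 gives a second separating set of size $2r-3$. Here $I=\{i_1<\dots<i_\ell\}$ is admissible exactly when $s_0>s_1>\dots>s_{\ell-1}$. So each of its monomials involves at most $1+\log_2r$ of the variables $d_1,\dots,d_{r-1}$.

For prime $r$, the admissible sets are the sets $\{i,j\}$ with $i\le j$, and $\pi(\{i,j\})=i+j-1$. This recovers the triangle trick, applied to the monomials of [CCSW].

For $r=4$, Proposition 2.3 gives the five invariants
$$\frac{d_1^{q^3+q^2+q+1}}{d_4^{q^3}},\qquad
\frac{d_1^{q^2+q}d_2}{d_4^{q^2}},\qquad
\frac{d_2^{q^2+1}}{d_4^{q^2}}+\frac{d_1^qd_3}{d_4^q},\qquad
\frac{d_2^{q^2}d_3^{q+1}}{d_4^{q^2+q}},\qquad
\frac{d_3^{q^3+q^2+q+1}}{d_4^{q^3+q^2+q}}.$$

## 4. Proof of Theorem B

Let $K$ be the ground field. We use two standard facts: the invariant ring of a finite group is finitely generated, and it separates the orbits.

Choose coordinates so that the span of $x_1,\dots,x_j$ is $G$-stable for every $j$. Then $G$ acts on each $V_j=K^j$, and the projections $V_j=V_{j-1}\times K\to V_{j-1}$ are equivariant. Here $V_n=V$ and $V_0$ is a point.

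Call $P\in K[V_j]^G$ *good over* $z\in V_{j-1}$ if $P(z,a)=P(z,b)$ implies that $(z,a)$ and $(z,b)$ lie in the same orbit. We set $\dim\emptyset=-\infty$.

**Lemma 4.1.** *Let $\delta\ge0$, and let $Y\subseteq Z\subseteq V_{j-1}$ be closed $G$-stable sets with $\dim Z\le\delta$ and $\dim Y\le\delta-1$. Then there are a closed $G$-stable set $Z'$ and an invariant $P\in K[V_j]^G$ such that:*

* *$Y\subseteq Z'\subseteq Z$ and $\dim Z'\le\delta-1$;*
* *$P$ vanishes on $Z'\times K$;*
* *$P$ is good over every point of $Z\setminus Z'$.*

*Proof.* If $Z=\emptyset$, take $Z'=\emptyset$ and $P=0$. Otherwise write $t=x_j$ and $R=K[Z]$. Let $L=\prod_C K(C)$ be the total ring of fractions of $R$, where $C$ runs over the irreducible components of $Z$. The group $G$ acts on $R[t]=K[Z\times K]$ and on $L[t]$. It preserves degrees in $t$, because $gt\in K^\times t+R$ for every $g\in G$.

*Step 1: one function suffices generically.* We use the division argument of Miyata [M]. Let $D$ be the setwise stabiliser of a component $C$. The ring $K(C)[t]^D$ contains elements of positive degree, such as $\prod_{g\in D}gt$. Choose such an element $f_C$ of least degree.

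Divide any element of $K(C)[t]^D$ by $f_C$. By uniqueness of division, the quotient and remainder are both $D$-invariant. By minimality, the remainder lies in $K(C)$. Induction on the degree gives $K(C)[t]^D\subseteq K(C)[f_C]$.

Make this choice for one component in each $G$-orbit, and put $f_{gC}=gf_C$. Then $f=(f_C)_C$ lies in $L[t]^G$, and $L[t]^G\subseteq L[f]$. The coefficients of $f$ have a common denominator that is a non-zero-divisor of $R$. Multiplying $f$ by the product of the $G$-translates of that denominator, we may assume $f\in R[t]^G$.

Each of finitely many generators of $K[V_j]^G$ restricts to a polynomial in $f$ with coefficients in $L$. Let the non-zero-divisor $h_1\in R$ be a common denominator of all these coefficients. If $z\in Z$, $h_1(z)\ne0$ and $f(z,a)=f(z,b)$, then all invariants agree at $(z,a)$ and $(z,b)$. So these points lie in the same orbit.

*Step 2: extend a power of $f$.* Let $\rho$ be the largest power of $\operatorname{char}K$ dividing $|G|$, with $\rho=1$ in characteristic zero. Lift $f$ to $\tilde f\in K[V_j]$. Let $\sigma$ be the $\rho$-th elementary symmetric function of the $|G|$ polynomials $g\tilde f$, $g\in G$.

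Then $\sigma$ is invariant, and its restriction to $Z\times K$ is $\binom{|G|}{\rho}f^\rho$. In $K$ this binomial coefficient equals $|G|/\rho\neq0$, and the map $a\mapsto a^\rho$ is injective. So $\sigma$ is good over each $z\in Z$ with $h_1(z)\ne0$.

*Step 3: vanish on the exceptional set.* The closed set $Y\cup\{z\in Z:h_1(z)=0\}$ has dimension at most $\delta-1$. Choose $h_2\in K[V_{j-1}]$ that vanishes on this set but is not identically zero on any $\delta$-dimensional component of $Z$. Since $G$ permutes these components, $h=\prod_{g\in G}gh_2$ has the same two properties. Take
$$Z'=\{z\in Z:h(z)=0\},\qquad P=h\sigma.\qquad∎$$

*Proof of Theorem B.* For $j=1,\dots,n$ we construct closed $G$-stable sets
$$V_{j-1}=Z_{j,0}\supseteq Z_{j,1}\supseteq\dots\supseteq Z_{j,j}=\emptyset,\qquad \dim Z_{j,c}\le j-1-c,$$
and invariants $P_{j,c}\in K[V_j]^G$ for $0\le c<j$. We put $Z_{j,c}=\emptyset$ for $c>j$. The required properties are:

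(i) $Z_{j-1,c}\times K\subseteq Z_{j,c}$ for $j\ge2$ and all $c$;

(ii) $P_{j,c}$ vanishes on $Z_{j,c+1}\times K$ and is good over every point of $Z_{j,c}\setminus Z_{j,c+1}$.

We proceed by induction on $j$ and then on $c$. Given $Z_{j,c}$ with $c<j$, apply Lemma 4.1 with
$$Z=Z_{j,c},\qquad \delta=j-1-c,\qquad Y=Z_{j-1,c+1}\times K,$$
taking $Y=\emptyset$ if $j=1$. We have $Y\subseteq Z$ by (i), and $\dim Y\le j-2-c=\delta-1$. The lemma provides $Z_{j,c+1}$ and $P_{j,c}$ with the required properties.

Regard each $P_{j,c}$ as a function on $V$, and put
$$F_k=\sum_{j+c=k}P_{j,c}\qquad(1\le k\le 2n-1).$$

Suppose that $F_k(x)=F_k(y)$ for all $k$, and that $x$ and $y$ have the same image $z$ in $V_{j-1}$. Choose $c$ with $z\in Z_{j,c}\setminus Z_{j,c+1}$. Consider a term $P_{j',c'}$ of $F_{j+c}$.

If $j'<j$, the term takes the same value at $x$ and $y$. If $j'>j$, then $c'+1\le c$. By (i), the images of $x$ and $y$ in $V_{j'-1}$ lie in $Z_{j',c}\subseteq Z_{j',c'+1}$. By (ii), the term vanishes at both points.

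Hence $P_{j,c}(x)=P_{j,c}(y)$. By (ii), there is $g\in G$ such that $x$ and $gy$ have the same image in $V_j$. Replace $y$ by $gy$ and continue. After $n$ steps we have $x=y$. ∎

## 5. Two applications

**Corollary 5.1.** *Over an algebraically closed $\mathbb F_q[T]$-field, the least number of regular invariants that determine the isomorphism class of a Drinfeld module of rank $r\ge2$ is $2r-3$.*

*Proof.* Such a module is given by $\phi_T=\theta+g_1\tau+\dots+g_r\tau^r$, where $\theta$ is fixed, $\tau$ is the $q$-th power map and $g_r\ne0$. Attach to it the subspace
$$E_\phi=\ker(1+g_1\tau+\dots+g_r\tau^r).$$
Then $d_i(E_\phi)=g_{r-i}/g_r$, with $g_0=1$, and this change of coordinates is an automorphism of the variety $K^{r-1}\times K^\times$. Replacing $\phi$ by $\alpha\phi\alpha^{-1}$ replaces $E_\phi$ by $\alpha E_\phi$. Now apply Theorem A. ∎

Görlach [G, Question 1.1] asks whether every connected complex projective variety $X$ admits an injective morphism to $\mathbb P^{2\dim X}$. He proves this for weighted projective spaces $\mathbb P(1,b_1,\dots,b_m)$ satisfying a condition on the least common multiples of the weights. No such conditions are needed.

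**Corollary 5.2.** *Every complex weighted projective space $X=\mathbb P(b_1,\dots,b_n)$ admits an injective morphism to $\mathbb P^{2\dim X}=\mathbb P^{2n-2}$.*

*Proof.* Let $D$ be a sufficiently large common multiple of the $b_i$, and let $G=\mu_D$ act on $\mathbb C^n$ with weights $b_i$. We claim that every nonempty $I$ has an adapted monomial of weighted degree $D$.

For $I=\{j\}$, take $x_j^{D/b_j}$. Otherwise let $j=\max I$ and $\beta=\gcd(b_i:i\in I\setminus\{j\})$. Then $e(I)=\beta/\gcd(\beta,b_j)$. So $D-e(I)b_j$ is a large multiple of $\beta$, and is therefore a combination of the $b_i$, $i\in I\setminus\{j\}$, with positive integer coefficients. This proves the claim.

Theorem 2.2 now gives $2n-1$ forms $f=(f_k)$ of weighted degree $D$ that separate the $\mu_D$-orbits. Their only common zero is the origin, so they define a morphism $X\to\mathbb P^{2n-2}$. If $f(x)=\lambda^Df(y)$ with $\lambda\ne0$, then $f(x)=f(\lambda\cdot y)$ for the weighted action. So $x$ and $y$ represent the same point of $X$. ∎

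## 6. The rank five conjectures

Take $q=p$ and $r=5$. Following [CCSW, §8], let $c_1,\dots,c_4$ be the Dickson invariants of rank four. The polynomial ring $A=\mathbb F[c_1,\dots,c_4,h]$ is a finite extension of $B=\mathbb F[d_1,\dots,d_5]$ through
$$d_i=c_i^p-c_{i-1}h\qquad(c_0=1,\ c_5=0).$$
Put $Q=p^2$ and
$$r_1=d_5^p-d_4d_1^p,\qquad r_2=d_3^p-d_2d_1^p,$$
$$H=c_1^{Q}c_2^pc_3-c_4^pc_1^{Q+1}-c_3^{Q+1},\qquad W=r_1^{Q+1}-r_2^{Q}(d_5^pd_2-d_4d_3^p).$$

The next three statements are Conjectures 8.2, 8.3 and 8.5 of [CCSW]. They were verified there by computer for $p\le13$, $p\le17$ and $p\le23$ respectively.

**Theorem 6.1.** *The following hold for every prime $p$.*

1. *A subgroup $E$ of rank five contains a dilation of $\mathbb F_{p^3}$ if and only if its Dickson invariants satisfy*
$$d_4^p=d_3d_1^p,\qquad d_5^pd_1=d_4d_2^p,\qquad d_5^{ip}d_4^{p-i}=d_3d_2^{ip}d_1^{p-i}\quad(1\le i\le p).$$
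2. *$(c_1,c_3)A\cap B=(r_1,r_2)B$.*
3. *$HA\cap B=WB$.*

*Proof of part (1).* For $\alpha\in K^\times$ and $\lambda\in\mathbb F_{p^3}$,
$$N_E(\alpha\lambda)=(\alpha^{p^5}+d_3\alpha^{p^2})\lambda^{p^2}+(d_1\alpha^{p^4}+d_4\alpha^p)\lambda^p+(d_2\alpha^{p^3}+d_5\alpha)\lambda.$$
The right side has degree less than $p^3$ in $\lambda$. So $\alpha\mathbb F_{p^3}\subseteq E$ exactly when its three coefficients vanish. With $z=-\alpha^{p^3-1}$, this says
$$d_3=z^{p^2},\qquad d_4=d_1z^p,\qquad d_5=d_2z. \tag{5}$$
Substitution shows that (5) implies the listed equations.

Conversely, the equation with $i=p$ reads $d_5^{p^2}=d_3d_2^{p^2}$, so $d_2\ne0$. Together with $d_5^pd_1=d_4d_2^p$, it shows that $z=d_5/d_2\neq0$ satisfies (5). Any $\alpha\in K$ with $\alpha^{p^3-1}=-z$ then satisfies $\alpha\mathbb F_{p^3}\subseteq E$. In particular $\alpha\in\mathbb F$.

*Proof of part (2).* Modulo $(c_1,c_3)$, the elements $d_1,\dots,d_5$ become
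$$-h,\quad c_2^p,\quad -c_2h,\quad c_4^p,\quad -c_4h.$$
So $r_1$ and $r_2$ map to zero. The ring $B/(r_1,r_2)$ is spanned by the monomials $d_1^ad_2^bd_3^id_4^ed_5^j$ with $0\le i,j<p$. Their images $\pm h^{a+i+j}c_2^{pb+i}c_4^{pe+j}$ have distinct exponent vectors. Hence $B/(r_1,r_2)\to A/(c_1,c_3)$ is injective.

*Proof of part (3).* As a polynomial in $c_4$, the element $H$ is primitive and Eisenstein at $c_3$, so it is irreducible. Since $A$ is finite over $B$, the ideal $HA\cap B$ is a prime of height one. It therefore suffices to show that $W\in HA$ and that $W$ is irreducible in $B$. Since $d_5^pd_2-d_4d_3^p=d_2r_1-d_4r_2$, we have
$$W=r_1^{Q+1}-d_2r_1r_2^Q+d_4r_2^{Q+1}. \tag{6}$$

In the fraction field of $A/HA$, put $z=c_3/c_1$. The equation $H=0$ becomes $c_4^p=zc_2^p-z^{Q+1}$. Substituting into the formulas for the $d_i$ gives
$$d_4=zd_2-z^{Q+1},\qquad d_5^p=zd_3^p-z^{Q+1}d_1^p.$$
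Hence $r_1=zr_2$, and (6) gives $W=r_2^{Q+1}(z^{Q+1}-d_2z+d_4)=0$. Thus $W\in HA$.

For irreducibility, consider the polynomial ring
$$B_0=\mathbb F[d_1,d_2,d_4,r_1,r_2]=\mathbb F[d_1,d_2,d_3^p,d_4,d_5^p].$$
In the first set of generators, (6) is linear in $d_4$ with coprime coefficients. So $WB_0$ is prime.

The $p$-th power map is a ring homomorphism $B\to B_0$. The preimage of $WB_0$ under it is a prime ideal that contains $W$ and is contained in $\sqrt{WB}$. Hence $\sqrt{WB}$ is prime, and $W$ is a scalar multiple of $P^m$ for an irreducible $P\in B$. Setting $d_1=d_2=d_5=0$ and $d_3=1$ turns $W$ into $d_4$, so $m=1$. ∎
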